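\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\Z{{\bf Z}}
\def\Sn{{\bf S}_n}
\def\Sch{{\mathfrak S}}
\def\inv{\mathop{\rm inv}}
\def\supp{\mathop{\rm supp}}
\def\qed{\hfill$\square$\medskip}
\title{Rigid chains in the $k$-Bruhat order and nonnegativity of Schur
polynomials in the Bruhat representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The nonnegativity conjecture of Fomin and Kirillov fails in their quadratic
algebra, already for a Schur polynomial. We prove that it holds for all Schur
polynomials once one passes to the Bruhat representation. For this purpose we
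construct, in every interval of the $k$-Bruhat order, a maximal chain whose
sequence of transpositions determines the sequences of all the other maximal
chains. It follows that the algebra generated by the $k$-Bruhat operators has
a basis of monomials with pairwise disjoint supports. As further applications
we obtain nonnegative expressions for the Grassmannian Grothendieck
polynomials and for the factorial Schur polynomials.
\end{abstract}

\section{Introduction}
Fomin and Kirillov \cite{FK} realized the cohomology ring of the flag variety
$Fl_n$ inside a quadratic algebra $\E_n$ with generators $[i,j]$,
$1\le i<j\le n$. This algebra has a representation $\rho$ on $H^*(Fl_n)$,
called the Bruhat representation, in which a Schubert polynomial
$\Sch_w(\theta)$ in the Dunkl elements acts as multiplication by the Schubert
class of $w$. Let $\E_n^+$ be the set of nonnegative integer combinations of
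monomials in the generators. Their nonnegativity conjecture
\cite[Conjecture 8.1]{FK} states that $\Sch_w(\theta)\in\E_n^+$. The purpose
of such an expression is to apply $\rho$ to it. One would then obtain all the
products with $\Sch_w$ by counting chains in the Bruhat order, with
nonnegative weights that depend only on the transpositions used along the
chain.

Most of the work on the conjecture concerns Grassmannian permutations, for
which $\Sch_w$ is a Schur polynomial $s_\lambda(x_1,\ldots,x_k)$. The
following is known.

1) The conjecture holds when $\lambda$ is a row or a column, by Postnikov
\cite{Po}. The resulting rule in cohomology is the Pieri formula, for which
see Sottile \cite{So}.

2) It holds for hooks, for hooks with a box added in the position $(2,2)$, and
for rectangles of full height or width, by M\'esz\'aros, Panova and Postnikov
\cite{MPP}.

3) It is false in general. Lee \cite{Lee} has recently shown, with the help of
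a computer, that $s_{(4,4)}(\theta_1,\theta_2,\theta_3)\notin\E_8^+$.

Lee also observed that his obstruction lies in a homogeneous component which
is annihilated by $\rho$. The counterexample therefore leaves open the form of
the conjecture that is needed in Schubert calculus:
\begin{equation}\label{problem}
\mbox{Does $\rho(\Sch_w(\theta))$ belong to $\rho(\E_n^+)$?}
\end{equation}
This is not a formal consequence of the nonnegativity of the structure
constants. The same sequence of transpositions can label chains in two
intervals with different structure constants, see Example \ref{shared}, and it
has to receive the same weight in both.

Our main result, Theorem \ref{main}, answers (\ref{problem}) affirmatively for
every Grassmannian permutation. Thus, for all $n$, $k$ and $\lambda$,
\[ s_\lambda(\theta_1,\ldots,\theta_k)\in\E_n^+ + {\rm Ker}\,\rho . \]
We deduce it from a description of the algebra $\A_{n,k}$ generated by the
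operators $\rho([i,j])$, $i\le k<j$. In Theorem \ref{basis} we show that
$\A_{n,k}$ has a basis of monomials whose matrices have entries $0$ and $1$ and
pairwise disjoint supports. Hence \emph{every} element of $\A_{n,k}$ with
nonnegative matrix entries is a nonnegative combination of monomials.

The basis elements are given by certain chains in the $k$-Bruhat order, which
we call rigid. They are introduced in Section 2 and constructed in Section 3.
Bergeron and Sottile \cite{BS1,BS2} studied these chains by recording the
\emph{values} that are interchanged. With that labelling any chain from $u$ to
$v$ determines $vu^{-1}$, and hence the coefficients of the Schur polynomials.
The generators of $\E_n$ record the \emph{positions}, and then the chain must
be chosen with care. We choose it recursively, making certain transpositions
as long as possible; a similar preference occurs in the greedy chains of
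\cite{ATZ}. The preliminary lemmas of Section 2 are close to results of
\cite{BS1,BS2}, and we include their short proofs. The new step is Proposition
\ref{key}.

In Section 5 we prove the corresponding statements in $K$-theory, where the
conjecture was formulated in \cite{Len}, and in equivariant cohomology. We do
not settle (\ref{problem}) for permutations with more than one descent.

\section{Bruhat operators and rigid words}
\begin{dfn}
The algebra $\E_n$ is generated over $\Z$ by the symbols $[i,j]=-[j,i]$,
$1\le i\ne j\le n$, with the relations
\[ [i,j]^2=0,\quad [i,j][p,q]=[p,q][i,j],\quad
[i,j][j,p]+[j,p][p,i]+[p,i][i,j]=0 \]
for distinct $i,j,p,q$. The Dunkl elements are $\theta_i=\sum_{j\ne i}[i,j]$.
\end{dfn}
Let $t_{ij}$ be the transposition of $i$ and $j$. The Bruhat representation on
the free abelian group with the basis $\underline{u}$, $u\in\Sn$, is given for
$i<j$ by
\[ \rho([i,j])\,\underline{u}=\left\{\begin{array}{cl}
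\underline{ut_{ij}} & \mbox{if $l(ut_{ij})=l(u)+1$,}\\
0 & \mbox{otherwise.}\end{array}\right. \]
The Dunkl elements commute, and Monk's formula gives
\begin{equation}\label{action}
\rho(\Sch_w(\theta))\,\underline{u}=\sum_{v\in\Sn}c_{w,u}^v\,\underline{v},
\end{equation}
where the $c_{w,u}^v$ are the structure constants of $H^*(Fl_n)$ in the
Schubert basis \cite{FK}. They are nonnegative by the Kleiman transversality
theorem.

We fix $k$ for the rest of the paper. It will be convenient to allow any finite
set $N$ of positive integers as the set of \emph{positions}. A position is
\emph{left} if it is at most $k$, and \emph{right} otherwise. A \emph{state}
is an injective map $u:N\to\Z$. We denote its number of inversions by
$\inv(u)$. A \emph{word} $\omega$ is a finite sequence of \emph{steps}
$(i,j)$, where $i$ is a left position and $j$ is a right position. Its length
is denoted by $|\omega|$, and the set of positions occurring in it by
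$\supp\omega$. The steps are performed in the order in which they are listed.
The step $(i,j)$ changes a state $z$ to $zt_{ij}$, and we write $u\omega$ for
the final state obtained from $u$.

\begin{dfn}
The step $(i,j)$ is increasing at a state $z$ if $z(i)<z(j)$. An obstacle to
it is a position $p\in N$ with $i<p<j$ and $z(i)<z(p)<z(j)$. A state $u$ is
admissible for $\omega$ if, starting from $u$, every step of $\omega$ is
increasing and has no obstacle.
\end{dfn}
Two words are \emph{equivalent} if they are related by interchanges of adjacent
steps that have no common position.

\begin{lem}\label{basic}
$(1)$ Suppose that all the steps of $\omega$ are increasing, starting from
$u$. Then $\inv(u\omega)\ge\inv(u)+|\omega|$, with equality if and only if $u$
is admissible.\\
$(2)$ Equivalent words have the same admissible states.\\
$(3)$ If $u$ is admissible for $\omega$ and $v=u\omega$, then the following
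conditions hold.
\begin{itemize}
\item[{\rm (I)}] $u(p)\le v(p)$ for $p$ left, and $u(p)\ge v(p)$ for $p$
right.
\item[{\rm (II)}] If $p<q$ are both left or both right and $u(p)<u(q)$, then
$v(p)<v(q)$.
\end{itemize}
Moreover, $\supp\omega=\{p\mid u(p)\ne v(p)\}$.
\end{lem}
Proof.\quad An increasing step with $s$ obstacles raises the number of
inversions by $1+2s$. This gives (1). An interchange of adjacent disjoint steps
keeps them increasing and does not change the final state, so (2) follows from
(1). Each step strictly raises the value at its left position and strictly
lowers the value at its right position. This gives (I) and the formula for the
support. It is enough to check (II) for one step. If $p<q$ are left, only a
step $(p,j)$ could reverse the inequality, and then $q$ would be an obstacle.
If they are right, only a step $(i,q)$ could reverse it, and then $p$ would be
an obstacle.\qed

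For $N=\{1,\ldots,n\}$ and $u,v\in\Sn$, let $W(u,v)$ be the set of words
$\omega$ such that $u$ is admissible and $u\omega=v$. These are the labels of
the maximal chains from $u$ to $v$ in the $k$-Bruhat order, and one writes
$u\le_k v$ if $W(u,v)\ne\emptyset$. Conditions (I) and (II) are the
characterization of this order found in \cite{BS1}.

Let us put a \emph{token} on each position at the beginning, and let each step
interchange the tokens at its two positions. The motion of the tokens depends
only on the word. A state assigns values to the tokens, and admissibility
depends only on the resulting total order. In an increasing step the smaller
token moves to the right.

The steps of $\omega$ carry the heap order \cite{Vi}. It is generated by the
relations $S\prec T$, where $S$ is performed before $T$ and has a position in
common with it. The linear extensions of $\prec$ are the words equivalent to
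$\omega$, and the steps that move a given token form a chain. A \emph{factor}
of $\omega$ is a convex subset $H$ of this poset, regarded as a word on the set
$\supp H$. Every factor occurs as a consecutive block in some equivalent word.
In particular, two incomparable steps can be made adjacent, in either order.
The \emph{tokens of $H$} are the tokens moved by $H$. By Lemma \ref{basic}(2),
a state admissible for $\omega$ induces an order on them which is admissible
for $H$.

The \emph{components} of $\omega$ are the connected components of the graph on
$N$ whose edges are the steps. A token never leaves its component. We call
$\omega$ \emph{connected} if $\supp\omega$ is a single component. A word with
a least step or a greatest step is connected.

\begin{dfn}
A word is rigid if any two admissible states induce the same order on the
tokens of each component. It is strongly rigid if all its factors are rigid.
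\end{dfn}
A word is strongly rigid as soon as all its connected factors are rigid, since
the steps in one component of a factor form a connected factor.

\begin{lem}\label{noncrossing}
Let $u$ be admissible for $\omega$. There are no tokens $a<c<b<d$ such that
$a,b$ belong to one component and $c,d$ belong to another.
\end{lem}
Proof.\quad Join two tokens by an edge if some step interchanges them. The
tokens of each component then form a connected graph. Suppose that tokens as in
the statement exist. A path from $c$ to $d$ contains an edge with exactly one
end between $a$ and $b$. Exactly one of $a,b$ lies between the ends of that
edge, so a path from $a$ to $b$ contains an edge which crosses it. After
renaming the tokens, we may assume that a step $(i,j)$ interchanges $a,b$ and a
step $(i',j')$ in another component interchanges $c,d$, where $a<c<b<d$.

These steps are incomparable, so we may perform $(i',j')$ immediately after
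$(i,j)$. If $i<i'$, then $c$, at the position $i'$, is an obstacle to the first
step. If $i'<i$, then $b$, at the position $i$, is an obstacle to the second
step. Both cases contradict Lemma \ref{basic}(2).\qed

\begin{lem}\label{determines}
If a rigid word $\omega$ belongs to both $W(u,v)$ and $W(u',v')$, then
$W(u,v)=W(u',v')$.
\end{lem}
Proof.\quad Let $\eta\in W(u,v)$. By Lemma \ref{basic} the words $\eta$ and
$\omega$ have the same length and the same support. We first show that each
step of $\eta$ lies in a component of $\omega$.

By Lemma \ref{noncrossing} there is a component $K\subset\supp\omega$ such that
$u(K)$ is an interval in the ordered set $u(\supp\omega)$; one can take $K$
with $\max u(K)-\min u(K)$ minimal. We have $v(K)=u(K)$. While $\eta$ is
performed, the value at a position $p\in K$ stays in $u(\supp\omega)$ and lies
between $u(p)$ and $v(p)$. Hence it stays in $u(K)$. It follows that no step of
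$\eta$ joins $K$ to its complement. We delete $K$ and repeat the argument with
the remaining positions.

Since $\omega$ is rigid, $u$ and $u'$ induce the same order on each component.
Therefore all the steps of $\eta$ are increasing when we start from $u'$. The
two words have the same product of transpositions, so $u'\eta=v'$. Also
$\inv(v')-\inv(u')=|\omega|=|\eta|$. By Lemma \ref{basic}(1) we get
$\eta\in W(u',v')$. The opposite inclusion follows by symmetry.\qed

\section{Construction of rigid words}
The aim of this section is to prove the following.

\begin{thm}\label{existence}
Let $u$ and $v$ be states on $N$ which have the same set of values and satisfy
{\rm (I)} and {\rm (II)}. Then there is a strongly rigid word $\omega$ such
that $u$ is admissible for $\omega$ and $u\omega=v$.
\end{thm}

The proof is by induction on $|N|$. We remove the first position, and then
insert the steps that involve it. Suppose that $f=\min N$ is left, and put
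$N^\circ=N\setminus\{f\}$. The steps of the form $(f,p)$ will be called
\emph{events}. For a word $\omega$, let $\omega^\circ$ be the word on $N^\circ$
obtained by deleting the events. We write $\chi(P)=1$ if a statement $P$ is
true, and $\chi(P)=0$ otherwise. For a state $y$ with the values $1,\ldots,m$,
define a state on $N^\circ$ with the values $1,\ldots,m-1$ by
\[ y^\circ(p)=y(p)-\chi(y(p)>y(f)). \]
We say that $(y,\omega)$ is a \emph{unit pair} if $y$ is admissible for
$\omega$ and every event interchanges two consecutive values. This property is
preserved when $\omega$ is replaced by an equivalent word.

\begin{lem}\label{unit}
Let $(f,p_1),\ldots,(f,p_d)$ be the events of $\omega$, and let $g=y(f)$.
Perform $\omega$ from $y$ and, at the same time, $\omega^\circ$ from $y^\circ$.
Denote the current states by $z$ and $z'$ respectively. Then $(y,\omega)$ is a
unit pair if and only if $y^\circ$ is admissible for $\omega^\circ$ and
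\begin{equation}\label{timing}
z'(p_r)=g+r-1\quad\mbox{at the time of the $r$-th event, $r=1,\ldots,d$.}
\end{equation}
In this case, at any time when exactly $r$ events have been performed,
\begin{equation}\label{relation}
z(f)=g+r,\qquad z(p)=z'(p)+\chi(z'(p)\ge g+r)\quad(p\in N^\circ).
\end{equation}
\end{lem}
Proof.\quad Formula (\ref{relation}) holds at the beginning. Suppose that it
holds at some time. Then $z$ and $z'$ induce the same order on $N^\circ$, and
$f$ cannot be an obstacle. So a step which is not an event is increasing and
free of obstacles for $z$ if and only if it is so for $z'$. Such a step
preserves (\ref{relation}). Put $h=g+r$. An event $(f,p)$ interchanges $h$ and
$h+1$ if and only if $z'(p)=h$. In that case it is increasing and has no
obstacle, and afterwards (\ref{relation}) holds with $r+1$ in place of $r$.
\qed

\begin{lem}\label{insertion}
Let $u,v$ have the values $1,\ldots,m$ and satisfy {\rm (I)} and {\rm (II)}.
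Suppose that $u(p)\ne v(p)$ for all $p\in N$.\\
$(1)$ The states $u^\circ,v^\circ$ satisfy {\rm (I)} and {\rm (II)}.\\
$(2)$ If $u^\circ$ is admissible for a word $\eta$ and $u^\circ\eta=v^\circ$,
then there is a word $\omega$ such that $\omega^\circ=\eta$, $u\omega=v$ and
$(u,\omega)$ is a unit pair.
\end{lem}
Proof.\quad (1) The inequalities (I) for $u,v$ are strict, and each value
decreases by at most one in passing to $u^\circ,v^\circ$. Thus (I) is
preserved. Condition (II) depends only on the relative orders.

(2) Put $\alpha=u(f)$ and $\beta=v(f)$. Let $z_\tau$ be the state reached from
$u^\circ$ after $\tau$ steps of $\eta$. By Lemma \ref{unit} it suffices to find
times $\tau_\alpha\le\cdots\le\tau_{\beta-1}$ such that the value $h$ is at a
right position of $z_{\tau_h}$. We then insert at the time $\tau_h$ the event
which joins $f$ to that position, and (\ref{relation}) shows that the final
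state is $v$.

Consider the statement
\[ P(h,\tau):\quad \mbox{every left $q\in N^\circ$ with $z_\tau(q)\ge h$
satisfies $v^\circ(q)\ge\beta$.} \]
Condition (II) for the positions $f<q$ gives $P(\alpha,0)$. Suppose that
$P(h,\tau)$ holds with $h<\beta$. We shall find $\tau_h\ge\tau$ for which
$P(h+1,\tau_h)$ holds.

If $h$ is at a right position of $z_\tau$, take $\tau_h=\tau$. Otherwise
$z_\tau(p)=h$ for a left position $p$, and $v^\circ(p)\ge\beta>h$. Hence $p$
occurs in a later step. Let $\tau_h$ be the time just after the first such
step. At this time $h$ is at a right position.

Let $q$ be left with $z_{\tau_h}(q)>h$. If $z_\tau(q)\ge h$, then
$v^\circ(q)\ge\beta$ by $P(h,\tau)$. Otherwise $q\ne p$ and
\[ z_\tau(q)<z_\tau(p),\qquad z_{\tau_h-1}(q)>z_{\tau_h-1}(p). \]
Condition (II) for the steps between these two times excludes $q<p$. So $p<q$,
and (II) for the remaining steps gives $v^\circ(q)>v^\circ(p)\ge\beta$. This
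proves $P(h+1,\tau_h)$.\qed

\begin{prop}\label{key}
In the situation of Lemma \ref{insertion}, suppose that $\eta$ is strongly
rigid. Consider all the words $\omega$ such that $(u,\omega)$ is a unit pair,
$u\omega=v$, and $\omega^\circ$ is equivalent to $\eta$. Choose one for which
the sum of the right positions of the events is maximal. Then $\omega$ is
strongly rigid.
\end{prop}
Proof.\quad We begin with a consequence of the maximality.
\begin{itemize}
\item[(E)] Let $H$ be a factor of $\omega$ with exactly one event $S=(f,p)$. If
$S$ is the least step of $H$, then the token which $S$ moves to $p$ visits no
position greater than $p$ during $H$. If $S$ is the greatest step of $H$, the
same is true of the token which $S$ moves away from $p$.
\end{itemize}
Indeed, we may assume that $H$ is a consecutive block of $\omega$. Let $S$
interchange the values $h$ and $h+1$. By (\ref{relation}), the token in
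question occupies the position where $z'$ takes the value $h$, throughout the
steps of $H$ other than $S$. If it visits a position $j>p$, delete $S$ and
insert the event $(f,j)$ at the time of that visit. Condition (\ref{timing})
still holds, and the final state is unchanged. The sum of the right positions
increases, which is impossible.

Suppose that the proposition is false. Let $H$ be a connected factor which is
not rigid and has as few steps as possible. Then all the proper factors of $H$
are rigid. The set $H^\circ$ is convex in the heap of $\omega^\circ$, since
every relation in that heap is also a relation in the heap of $\omega$. So
$H^\circ$ is a factor of $\omega^\circ$, and it is rigid. In particular, $H$
contains an event.

From now on we work on $\supp H$ and consider only the tokens of $H$. Let $<$
be the order on them induced by $u$. Every event interchanges two tokens that
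are consecutive for $<$. Let $<'$ be any order admissible for $H$. We will show
that $<'$ coincides with $<$.

\medskip\noindent
\emph{Step 1. Every event of $H$ interchanges two tokens that are consecutive
for $<'$.}

Suppose that an event $S=(f,p)$ interchanges $a$ and $c$, and that $a<'b<'c$
for some token $b$. When $S$ is performed, $b$ is not an obstacle, so it is at
a position $j>p$. This holds in every word equivalent to $H$. Hence every step
which moves $b$ is comparable with $S$. Otherwise we could make the two steps
adjacent and order them so that $b$ is at a left position when $S$ is
performed.

Reversing the word together with both orders preserves admissibility, the
rigidity of the proper factors, and property (E). We may therefore assume that
some step above $S$ moves $b$. Let $T=(i,j)$ be the first such step. It moves
$b$ from $j$ to $i$ and interchanges it with a token $x<'b$.

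The set $\{X\mid S\preceq X\preceq T\}$ is a connected factor, and $a,b,c$ are
among its tokens. If it were a proper factor of $H$, its rigidity would give
$a<b<c$. This is impossible, since $a$ and $c$ are consecutive for $<$. Thus
$S$ is the least step of $H$, $T$ is the greatest step, and $b$ is moved only
by $T$.

Let $b_1$ be any token with $a<'b_1<'c$. The steps which move $b_1$ are above
$S$, and the same argument shows that the first of them is the greatest step
$T$ and moves $b_1$ to the left. So $b_1=b$. Hence $a,b,c$ are consecutive for
$<'$.

Put $H_1=H\setminus\{S\}$. This is a proper factor with a greatest step, so it
is connected and rigid. We claim that $H_1$ moves $a$. If it does not, then $a$
is still at $p$ when $T$ is performed, and $i<p<j$. As $a$ is not an obstacle
and $a\ne x$, we get $a<'x<'b$, a contradiction.

If $H_1$ also moved $c$, its rigidity would again give $a<b<c$. So $c$ remains
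at $f$, and $S$ is the only event of $H$. By (E) the token $a$ visits no
position greater than $p$. In particular, $x\ne a$.

Restrict $<'$ to the tokens of $H_1$, and let $<''$ be obtained from it by
interchanging the two consecutive tokens $a$ and $b$. No step interchanges $a$
with $b$, so all the steps of $H_1$ are increasing for $<''$. A new obstacle
could only be $b$ for a step which moves $a$, or $a$ for the step $T$. The
first possibility does not occur, because such a step involves only positions
at most $p$, while $b$ is at $j>p$. The second does not occur, because
$x<''b<''a$. Thus $<'$ and $<''$ are two different admissible orders for the
connected rigid word $H_1$. This contradiction completes Step 1.

\medskip\noindent
\emph{Step 2. The orders $<$ and $<'$ coincide.}

Let $y$ be the state on $\supp H$, with the values $1,\ldots,|\supp H|$, which
represents either of the two orders at the beginning of $H$. By Step 1,
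$(y,H)$ is a unit pair. We regard $H^\circ$ as a word on
$\supp H\setminus\{f\}$, with its own tokens. Some of its components may be
single positions.

Let $(f,p_1),\ldots,(f,p_d)$ be the events of $H$. Let $t_r$ be the token of
$H^\circ$ that is at $p_r$ at the time of the $r$-th event, and call these
tokens \emph{marked}. They depend only on $H$. By Lemma \ref{unit}, the state
$y^\circ$ is admissible for $H^\circ$ and assigns the value $y(f)+r-1$ to
$t_r$. So $t_1,\ldots,t_d$ are consecutive and increasing, and $y$ can be
recovered from $y^\circ$. It remains to show that $y^\circ$ is the same for the
two choices of $y$.

The order on each component of $H^\circ$ is the same, since $H^\circ$ is rigid.
As $H$ is connected, each component contains some $p_r$, and hence a marked
token. By comparing an unmarked token with a marked token of its component, we
see that it lies below all the marked tokens for both choices, or above all of
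them for both choices.

Finally, let $x$ and $x'$ be unmarked tokens in different components, lying on
the same side of the marked tokens. Choose $t_r$ in the component of $x$ and
$t_s$ in the component of $x'$. We may assume that $r<s$. If $x$ were smaller
than $x'$ for $y^\circ$, the four tokens would come in the order
\[ x,\ x',\ t_r,\ t_s\qquad\mbox{or}\qquad t_r,\ t_s,\ x,\ x'. \]
Both are excluded by Lemma \ref{noncrossing}. So $x'$ is smaller than $x$ for
both choices of $y$. All comparisons are now determined. Hence $H$ is rigid,
contrary to its choice.\qed

\noindent
Proof of Theorem \ref{existence}.\quad For $N=\emptyset$ we take the empty
word. Suppose next that $u(p)=v(p)$ for some $p$. By induction there is a
suitable word $\omega$ on $N\setminus\{p\}$. We only have to check that $p$ is
never an obstacle. Suppose it is an obstacle to a step $(i,j)$. If $p$ is left,
then $i<p$ and $u(i)<u(p)=v(p)<v(i)$. If $p$ is right, then $p<j$ and
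$v(j)<v(p)=u(p)<u(j)$. In both cases (II) is violated.

In the remaining case all the inequalities (I) are strict. Since $u$ and $v$
have the same sum of values, there is a left position, so $\min N$ is left. We
may assume that the values are $1,\ldots,m$. By Lemma \ref{insertion}(1) and
induction there is a strongly rigid word $\eta$ leading from $u^\circ$ to
$v^\circ$, with $u^\circ$ admissible. Lemma \ref{insertion}(2) and Proposition
\ref{key} give the required word $\omega$.\qed

\section{Nonnegativity in the Bruhat representation}
For a word $\omega=((i_1,j_1),\ldots,(i_l,j_l))$ we put
\[ [\omega]=[i_l,j_l]\cdots[i_1,j_1]\in\E_n^+ . \]
Then $\rho([\omega])\,\underline{u}=\underline{u\omega}$ if $u$ is admissible
for $\omega$, and $\rho([\omega])\,\underline{u}=0$ otherwise. The operators
$\rho([\omega])$ span the algebra $\A_{n,k}$.

\begin{dfn}
Two pairs $u\le_k v$ and $u'\le_k v'$ in $\Sn$ belong to the same class if
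$W(u,v)=W(u',v')$. For a class $C$, denote this common set of words by $W(C)$.
Let $E_C$ be the operator whose matrix entry from $\underline{u}$ to
$\underline{v}$ is $1$ if $(u,v)\in C$, and $0$ otherwise.
\end{dfn}
By Lemma \ref{basic}(3) and Theorem \ref{existence}, every set $W(C)$ contains
a rigid word. We choose one and denote it by $\omega_C$.

\begin{thm}\label{basis}
We have $\rho([\omega_C])=E_C$ for every class $C$, and these operators form a
$\Z$-basis of $\A_{n,k}$. An element of $\A_{n,k}$ belongs to $\rho(\E_n^+)$ if
and only if all its matrix entries are nonnegative.
\end{thm}
Proof.\quad For any word $\omega$ we have
\[ \rho([\omega])=\sum_{C:\ \omega\in W(C)}E_C . \]
By Lemma \ref{determines}, the word $\omega_C$ belongs to $W(C')$ only for
$C'=C$. Hence $\rho([\omega_C])=E_C$, and the $E_C$ span $\A_{n,k}$. They are
linearly independent because their supports are nonempty and disjoint. The
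coefficient of $E_C$ in an element of $\A_{n,k}$ is its matrix entry at any
pair in $C$. So an element with nonnegative entries lies in $\rho(\E_n^+)$. The
converse is clear.\qed

\begin{thm}\label{main}
Let $w\in\Sn$ have no descent other than $k$, so that
$\Sch_w=s_\lambda(x_1,\ldots,x_k)$ for a partition $\lambda$. Then
\[ \rho\big(s_\lambda(\theta_1,\ldots,\theta_k)\big)=
\rho\Big(\sum_C c_\lambda(C)\,[\omega_C]\Big), \]
where the sum is over the classes with $|\omega_C|=|\lambda|$, and
$c_\lambda(C)=c_{w,u}^v\ge0$ for any $(u,v)\in C$. In particular,
$\Sch_w(\theta)\in\E_n^+ +{\rm Ker}\,\rho$.
\end{thm}
Proof.\quad Postnikov's Pieri formula \cite[Theorem 3.1]{Po} states that
\[ e_r(\theta_1,\ldots,\theta_k)=\sum [i_1,j_1]\cdots[i_r,j_r] \]
in $\E_n$, where $i_1,\ldots,i_r\le k$ are distinct and
$k<j_1\le\cdots\le j_r\le n$. Therefore every symmetric polynomial in
$\theta_1,\ldots,\theta_k$ with integer coefficients acts by an element of
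$\A_{n,k}$. For the Schur polynomial the matrix entries are given by
(\ref{action}), and the assertion follows from Theorem \ref{basis}.\qed

Since $\rho(\E_n^+)$ is closed under sums and products, we also obtain the
following.

\begin{cor}
Let $F$ be a nonnegative integer combination of products of Schur polynomials
$s_\lambda(x_1,\ldots,x_r)$, where both $\lambda$ and $r\le n$ may vary from
one factor to another. Then $\rho(F(\theta))\in\rho(\E_n^+)$.
\end{cor}

\begin{ex}\label{shared}
{\rm Let $n=5$ and $k=3$. Consider the pairs
\[ (u,v)=(23145,\,34512),\qquad (u',v')=(23154,\,35412). \]
We write $ij$ for the step $(i,j)$. The set $W(u,v)$ consists of the three
words
\[ (24,14,34,35),\quad (24,34,35,15),\quad (34,35,25,15). \]
The set $W(u',v')$ consists of the first two of these and the three words
\[ (25,15,24,34),\quad (25,24,15,34),\quad (25,24,34,15). \]
In $H^*(Fl_5)$ we have $(x_1+x_2+x_3)^4=2s_{(2,2)}+3s_{(2,1,1)}$, where the
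Schur polynomials are in $x_1,x_2,x_3$. By Monk's formula the matrix entry of
this element is the number of chains. Hence the entry of $s_{(2,2)}$ is $0$ for
the first pair and $1$ for the second. Neither of the two common words can
occur in a nonnegative expression for $s_{(2,2)}$.

The construction of Section 3 gives $(34,35,25,15)$ for the first pair and
$(25,15,24,34)$ for the second. Let us check directly that the latter word is
rigid. Its steps are increasing for a state $y$ exactly when
\[ y(1)<y(2)<y(5)<y(4),\qquad y(3)<y(5). \]
The position $3$ is not an obstacle to the first step, so $y(3)<y(2)$. It is
not an obstacle to the second step, so $y(3)<y(1)$. Thus $y$ has the same
relative order as $23154$.}
\end{ex}

\section{$K$-theory and equivariant cohomology}
Theorem \ref{basis} applies to operators that are not homogeneous as well. Let
${\cal O}_u\in K(Fl_n)$ be the class of the structure sheaf of the Schubert
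variety of codimension $l(u)$ indexed by $u$. We identify ${\cal O}_u$ with
$\underline{u}$. Lenart \cite{Len} studied Dunkl elements for $K$-theory in
$\E_n$ and stated a version of the nonnegativity conjecture with alternating
signs. For Grassmannian permutations its counterpart in the Bruhat
representation holds.

\begin{thm}
Let $w\in\Sn$ have no descent other than $k$. The operator of multiplication by
${\cal O}_w$ on $K(Fl_n)$ is equal to
\[ \rho\Big(\sum_C(-1)^{|\omega_C|-l(w)}\,b_w(C)\,[\omega_C]\Big) \]
with nonnegative integers $b_w(C)$.
\end{thm}
Proof.\quad The class ${\cal O}_w$ is pulled back from the Grassmannian of
$k$-planes. It is therefore a polynomial, with integer coefficients, in the
special classes whose leading terms are $e_r(x_1,\ldots,x_k)$, $1\le r\le k$.
By the Pieri formula of Lenart and Sottile \cite{LS}, the product of a special
class with ${\cal O}_u$ is a sum over the saturated chains in the $k$-Bruhat
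order that start at $u$. Each chain contributes the class of its end point,
with an integer weight which depends only on $r$ and on its sequence of
transpositions. Thus multiplication by ${\cal O}_w$ belongs to $\A_{n,k}$.

By Brion's theorem \cite{Br}, the coefficient of ${\cal O}_v$ in
${\cal O}_w{\cal O}_u$ becomes nonnegative after multiplication by
$(-1)^{l(v)-l(u)-l(w)}$. Since $l(v)-l(u)=|\omega_C|$ for $(u,v)\in C$, Theorem
\ref{basis} gives the result.\qed

For equivariant cohomology we use the extended quadratic algebra of Kirillov
and Maeno \cite{KM}, with their parameter $t$ equal to zero. It is obtained by
adjoining to $\E_n$ commuting elements $x_1,\ldots,x_n$ such that
$[i,j]x_p=x_{t_{ij}(p)}[i,j]$. Its Dunkl elements are
$\Theta_i=x_i+\theta_i$. We also adjoin central variables $z_1,z_2,\ldots$. The
Bruhat representation extends to the free $\Z[y,z]$-module with the basis
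$\underline{u}$ by the rule $x_i\,\underline{u}=y_{u(i)}\,\underline{u}$.

Define polynomials $c_{w,u}^v(y;z)$ by the expansion of a product of double
Schubert polynomials
\[ \Sch_w(x;z)\,\Sch_u(x;y)=\sum_v c_{w,u}^v(y;z)\,\Sch_v(x;y). \]
The equivariant Monk formula gives
\[ \Sch_w(\Theta;z)\,\underline{u}=\sum_{v\in\Sn}c_{w,u}^v(y;z)\,
\underline{v}. \]
For $z=y$ these coefficients are the structure constants of $H_T^*(Fl_n)$.

\begin{thm}
Let $w\in\Sn$ have no descent other than $k$, so that $\Sch_w(x;z)$ is a
factorial Schur polynomial. In the extended Bruhat representation the element
$\Sch_w(\Theta;z)$ acts in the same way as
\[ \sum_C[\omega_C]\;p_C(x;z), \]
where each $p_C$ is a polynomial in the differences $x_i-z_j$ with nonnegative
integer coefficients.
\end{thm}
Proof.\quad By the Pieri formula \cite[Theorem 2.1]{KM} at $t=0$, the element
$e_r(\Theta_1,\ldots,\Theta_k)$ is a sum of products of the elements $x_p$ and
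the generators $[i,j]$ with $i\le k<j$. Moving the $x_p$ to the right, we can
write
\[ \Sch_w(\Theta;z)=\sum_\omega[\omega]\,q_\omega(x;z) \]
with polynomials $q_\omega$, the sum being finite. Put
$p_C=\sum_{\omega\in W(C)}q_\omega$. Then $c_{w,u}^v(y;z)=0$ unless $u\le_k v$,
and for $(u,v)\in C$ we have
\[ c_{w,u}^v(y;z)=p_C(y_{u(1)},\ldots,y_{u(n)};z). \]
Together with $\rho([\omega_C])=E_C$, this proves the equality of the two
actions.

Gao and Xiong \cite[Theorem 1.1]{GX} proved that $c_{w,u}^v(y;z)$ is a
polynomial in the differences $y_i-z_j$ with nonnegative integer coefficients.
In our case no $y_i$ with $i>n$ can occur in such an expression, as one sees by
setting $z=0$. Substituting $x_i$ for $y_{u(i)}$, for one pair $(u,v)\in C$, we
obtain the assertion about $p_C$.\qed

\begin{rem}
{\rm The words $\omega_C$ are constructed combinatorially, but the signs of
their coefficients come from the geometric positivity theorems quoted above. We
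do not give a new rule for the structure constants themselves. What is proved
is that these constants can be distributed over the sequences of transpositions
with nonnegative weights that are independent of the initial permutation. The
proof uses repeatedly that every step joins a left position to a right one.
Question (\ref{problem}) for arbitrary permutations, and its analogue for the
quantum Bruhat representation, remain open.}
\end{rem}

\end{document}
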